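# Smaller exceptional sets for invariable generation of alternating groups by elements of prime order

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Elements of a group generate it *invariably* if they still generate it after each is replaced by an arbitrary conjugate. Call $n\ge5$ *exceptional* if $A_n$ is not invariably generated by two elements of prime order, that is, if $n$ fails Condition (5) of Shareshian and Woodroofe [SW]. Every non-exceptional $n$ also satisfies their Conditions (1)–(4). In particular, there are then two primes such that each $\binom nm$ with $0<m<n$ is divisible by at least one of them.

Let $E(X)$ be the number of exceptional $n\le X$, and put
$$L=L(X)=\exp\sqrt{\log X\log\log X}.$$

### Previous results

- Shareshian and Woodroofe [SW, Theorem 1.5] proved $E(X)\le(10^{-28}+o(1))X$, and $E(X)=o(X)$ under the Riemann Hypothesis (RH). They also showed that $2^a$ is exceptional for $a\ge3$.
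- Teräväinen [T2] proved $E(X)\ll XL^{-c}$ for an unspecified small $c>0$. His proof takes $c\le10^{-8}$. This is the best published unconditional bound that we know.
- Under RH, inserting Selberg's variance estimate into the argument of [SW] gives $E(X)\ll\Psi(X,y)+X(\log X)^2/y$. Here $\Psi(X,y)$ counts the $y$-smooth integers up to $X$, those with no prime factor above $y$. The best choice of $y$ gives $E(X)\le XL^{-1/\sqrt2+o(1)}$, which we regard as known.
- Cramér's conjecture on prime gaps would give $E(X)\le X^{1/2+o(1)}$ [GSW, §4.3].

A proof of RH has very recently been announced (see [P]). We have not examined it, so we keep RH as an explicit hypothesis and improve the bound both with and without it.

### New results

**Theorem 1.**

(a) *Unconditionally, $E(X)\le XL^{-\sqrt{2/7}+o(1)}$, where $\sqrt{2/7}=0.5345\ldots$.*

(b) *Under RH, $E(X)\le XL^{-1+o(1)}$.*

The improvement is in the exponent of $L$. We do not obtain a power saving, and we do not decide whether the binomial property holds for every $n$.

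There are two new ingredients. One is Proposition 7, which shows that smooth numbers cannot concentrate in a sparse union of short intervals. Earlier arguments discarded the smooth numbers and the bad intervals separately, whereas we bound their intersection. The other is the following theorem.

**Theorem 2.** *Let $T=T(X)$ satisfy $\log T/\log\log X\to\infty$ and $T=X^{o(1)}$. There is a set $\mathcal E_T$ of measure at most $XT^{-1/2+o(1)}$ with the following property. For each $x\in[X/2,2X]\setminus\mathcal E_T$, at least $T/(\log X)^3$ primes $t\in(T,2T]$ admit a prime $r$ with $x-T\le tr\le x$.*

Teräväinen [T2, Theorem 1.3] obtained the saving $T^{-c}$ for products of two primes, in a wider range of $T$ and with a count of the right order of magnitude.

The binomial problem with more than two primes was considered by Casacuberta [C]. With three or more primes we obtain a saving larger than every power of $L$.

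**Theorem 3.** *Fix $k\ge3$. For all $n\le X$ with at most*
$$X\exp\left(-\left(\tfrac14-o(1)\right)(\log X)^{1-1/k}(\log\log X)^{1/k}\right)$$
*exceptions, $A_n$ is invariably generated by $k$ elements of prime order.*

Finally, we improve the lower bound $E(X)\gg\log X$ given by the powers of $2$.

**Theorem 4.** *For large $X$, $E(X)\ge\exp\bigl(\log X/(6\log\log X)\bigr)$.*

Using products $tr$ of two primes, and treating zeros of $\zeta$ near the $1$-line separately, are ideas from [T2]. Splitting frequencies by the size of a short Dirichlet polynomial and amplifying by its powers is the method of Matomäki and Radziwiłł [MR]. It was combined with Watt's theorem in [T1].

## 2. Notation and quoted results

Throughout, $X\to\infty$, and $P^+(n)$ is the largest prime factor of $n$. Nontrivial zeros of $\zeta$ are written $\rho=\beta+i\gamma$ and counted with multiplicity. We write $\hat f(\tau)=\int f(v)e^{-i\tau v}\,dv$.

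Fix a smooth $\phi\ge0$ supported in $[0,1]$, with integral $1$, such that
$$\Phi(s):=\int\phi(v)e^{-sv}\,dv\ll\exp(-|\operatorname{Im}s|^{1/3})\qquad(|\operatorname{Re}s|\le2).$$
A multiple of the standard bump function $\exp(-1/(v(1-v)))$ will do.

We use the following results. In (A)–(C), $P(\tau)=\sum_{n\le N}c_nn^{-i\tau}$ and $V\ge2$.

**(A)** (Mean value theorem [IK, Theorem 9.1].) $\int_{-V}^V|P|^2\ll(V+N)\sum|c_n|^2$.

**(B)** (Halász–Montgomery [IK, Theorem 9.6].) If $\mathcal R\subset[-V,V]$ is $1$-separated, then
$$\sum_{\tau\in\mathcal R}|P(\tau)|^2\ll(N+|\mathcal R|V^{1/2})(\log V)\sum|c_n|^2.$$

**(C)** (Watt [Wa].) If $N\le V^{1/4}$, then
$$\int_{-V}^V|\zeta(\tfrac12+i\tau)|^4|P(\tau)|^2\,d\tau\ll_\varepsilon V^{1+\varepsilon}N\max|c_n|^2.$$

**(D)** ([Mo, Chapters 11 and 12].) For large $X$, zeros with $|\gamma|\le X$ have $\beta\le1-(\log X)^{-3/4}$. For $\frac12\le\sigma\le1$, the number of them with $\beta\ge\sigma$ is $\ll X^{B(1-\sigma)^{3/2}}(\log X)^B$, with $B$ absolute. Also, $O(\log(2+|\tau|))$ zeros satisfy $|\gamma-\tau|\le1$.

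**(E)** ([HT, Corollary 1.3].) $\Psi(x,x^{1/w})=xw^{-(1+o(1))w}$ as $w\to\infty$ with $x^{1/w}\ge(\log x)^2$. In particular, for fixed $a,\theta>0$ and $x=X^{\theta+o(1)}$,
$$\Psi(x,L^a)=xL^{-\theta/(2a)+o(1)}.$$

**(F)** (Selberg [Se]; see also [SV].) Under RH, for $1\le h\le X^{1/2}$, the set of $x\in[X/2,2X]$ with no prime in $[x-h,x]$ has measure $\ll X(\log X)^2/h$.

**(G)** (Manning; see [Wi, Theorem 13.10].) Let $r$ be prime, $t\ge8$ and $r\ge2t-1$. Suppose a primitive group of degree $tr+u$ contains a product of $t$ disjoint $r$-cycles. If $u>4t-4$, the group contains the alternating group.

**(H)** (Large sieve [IK, Theorem 7.14].) If $\nu(p)<p$ residue classes modulo each prime $p$ are removed from $(X,2X]$, then $O(X/H)$ integers remain, where
$$H=\sum_{d\le\sqrt X}\mu^2(d)\prod_{p\mid d}\frac{\nu(p)}{p-\nu(p)}.$$

## 3. A criterion for generation

The case $k=2$ of the next lemma is a variant of criteria in [GSW] and [T2].

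**Lemma 5.** *Let $k\ge2$, let $p_1,\dots,p_{k-1}\le n$ be odd primes, and let $u_j$ be the least nonnegative residue of $n$ modulo $p_j$. Suppose $u_1=0$ and $u_j<p_{j-1}$ for $j\ge2$. Suppose also that $n=tr+u$, where $t\ge11$ and $r$ are primes and*
$$\max(4t,u_{k-1})\le u<r,\qquad 2tu<p_{k-1},\qquad t\nmid n(n-u_{k-1}).$$
*Then $A_n$ is invariably generated by elements of orders $p_1,\dots,p_{k-1},r$.*

*Proof.* Let $x_j$ be any element of order $p_j$ with exactly $u_j$ fixed points, and let $g$ be any product of $t$ disjoint $r$-cycles. These permutations are even. It suffices to show that the group $G$ they generate is $A_n$.

*Transitivity.* Write $p=p_{k-1}$ and $u'=u_{k-1}$. A $G$-invariant set has size $m=ar+b$ with $0\le a\le t$ and $0\le b\le u$. Also $m\equiv b'\pmod p$ with $0\le b'\le u'$. From $tm=a(n-u)+tb$ we get
$$t(b-b')\equiv a(u-u')\pmod p.$$
Both sides have absolute value at most $tu<p/2$, so they are equal. Since $u-u'\equiv n-u'\not\equiv0\pmod t$, we have $a\in\{0,t\}$.

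Passing to the complement if necessary, assume $a=0$. Then $m\le u<p_{k-1}$, so the set consists of fixed points of $x_{k-1}$, and $m\le u_{k-1}$. Repeating this with $x_{k-2},\dots,x_1$ gives $m\le u_1=0$. Thus $G$ is transitive.

*Primitivity.* Suppose $G$ preserves a system of $e>1$ blocks of size $d>1$. Since $n<r^2$, either $e<r$ or $d<r$.

If $e<r$, then $g$ fixes every block. As $u<r$, each block contains exactly $\lfloor d/r\rfloor$ of the $r$-cycles, so $e\mid t$. If $d<r$, every block fixed by $g$ is fixed pointwise, and the other blocks lie in orbits of length $r$. Hence $dr\mid tr$, so $d\mid t$. Both cases contradict $\gcd(t,n)=1$.

So $G$ is primitive, and (G) gives $G=A_n$. ∎

## 4. Proof of Theorem 2

Fix $\alpha\in(0,\frac14)$. Let $\mathcal P$ be the set of primes in $(T,2T]$, and put
$$A(\tau)=\frac1{|\mathcal P|}\sum_{t\in\mathcal P}t^{-i\tau},\qquad \mathcal U=\{\tau:|A(\tau)|\ge T^{-\alpha}\},\qquad K=(\log X)^4.$$
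The key point is that the zeros with ordinates near $\mathcal U$ satisfy a bound stronger than the density hypothesis.

**Lemma 6.** *Fix $\eta>0$. Let $\mathcal Z$ consist of the zeros with $\beta\le1-\eta$, $|\gamma|\le X$ and $\operatorname{dist}(\gamma,\mathcal U)\le K$. Then, for some $\kappa=\kappa(\alpha,\eta)>0$,*
$$\sum_{\rho\in\mathcal Z}X^{-2(1-\beta)}\le X^{-\kappa+o(1)}.$$

*Proof.* **Reduction.** Zeros with $|\gamma|\le K$ contribute at most $X^{-2\eta+o(1)}$, and we discard them. Since $|A'|\le\log2T$, each remaining zero has some $\xi\in T^{-1}\mathbb Z$ with $|\xi|\le K+1$ and $|A(\gamma+\xi)|\ge T^{-\alpha}/2$.

We can therefore partition these zeros into $X^{o(1)}$ classes $\mathcal R$ such that, in each class, $\xi$ is constant, the ordinates are $1$-separated, and $\delta\le1-\beta\le\delta+1/\log X$ for some $\delta\ge\eta$. It suffices to show
$$|\mathcal R|\le X^{2\delta-\kappa+o(1)}.\tag{1}$$

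Say that a Dirichlet polynomial $P$ has *type* $(\nu,\sigma)$ if its length is at most $X^{\nu+o(1)}$, its coefficients have modulus at most $X^{-\nu+o(1)}$, and $|P(\gamma)|\ge X^{-\sigma-o(1)}$ on $\mathcal R$. Here $\nu$ will be bounded. By the divisor bound, types add when boundedly many polynomials are multiplied. For a polynomial of type $(\nu,\sigma)$, (B) gives
$$|\mathcal R|X^{-2\sigma}\le X^{o(1)}(1+|\mathcal R|X^{1/2-\nu}).$$
Hence, for any fixed $\varepsilon>0$,
$$\nu-2\sigma\ge\tfrac12+\varepsilon\quad\Longrightarrow\quad|\mathcal R|\le X^{2\sigma+o(1)}.\tag{2}$$

For bounded $\ell>0$, let $k=\lceil\ell\log X/\log T\rceil$. The coefficients of $A(\tau+\xi)^k$ have modulus at most $k!/|\mathcal P|^k\le T^{-k}(C\log X)^k$ for a constant $C$. Our hypotheses on $T$ give $(C\log X)^k=X^{o(1)}$ and $T^k=X^{\ell+o(1)}$. So this polynomial has type $(\ell,\alpha\ell)$.

Taking $\ell=1$ in (2) gives $|\mathcal R|\le X^{2\alpha+o(1)}$. Fix $\alpha'\in(\alpha,\frac14)$. We have proved (1) for $\delta\ge\alpha'$, so assume $\delta<\alpha'$. Then $\beta\ge3/4$ on $\mathcal R$.

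**Zero detection.** We use the classical method of [Mo, Chapter 12]. Let $M(s)=\sum_{m\le X^{1/20}}\mu(m)m^{-s}$ and write $\zeta(s)M(s)=\sum b_nn^{-s}$. Then $b_1=1$, $b_n=0$ for $1<n\le X^{1/20}$, and $|b_n|\le d(n)$. With $V=X^{3/4}$,
$$\sum_nb_ne^{-n/V}n^{-\rho}=\frac1{2\pi i}\int_{(2)}\zeta(\rho+s)M(\rho+s)\Gamma(s)V^s\,ds.$$
Move the contour to $\operatorname{Re}s=-\beta$. There is no pole at $s=0$, and the residue at $s=1-\rho$ is $o(1)$ because $|\gamma|>K$. Since $\zeta(i\tau)\ll(1+|\tau|)^{1/2}\log(2+|\tau|)$, the new integral is at most $X^{1/2+1/20-9/16+o(1)}=o(1)$.

The term $n=1$ is $1+o(1)$, and the terms $n>X^{4/5}$ are negligible. So some dyadic block $N<n\le2N$, with $X^{1/20}\le N\le X^{4/5}$, has a sum of modulus $\gg1/\log X$. Expand $(n/N)^{-\beta}$ in powers of $\log(n/N)$. For some $l\ge0$, the polynomial
$$D(\tau)=\frac1N\sum_{N<n\le2N}b_ne^{-n/V}(\log(n/N))^l\,n^{-i\tau}$$
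then satisfies $|D(\gamma)|\gg N^{-\delta}/\log X$. Necessarily $l\ll\log X$, because $|D|\ll(\log2)^l\log X$. Subdividing $\mathcal R$ into $X^{o(1)}$ classes, we may assume that $N$ and $l$ are constant on it.

**Amplification.** Put $q=2\alpha/(1-2\alpha)<1$. Fix $\varepsilon_0>0$ such that
$$\varepsilon_0\le\tfrac1{10},\qquad \varepsilon_0\le\tfrac12(1-q)\eta,\qquad(1-2\varepsilon_0)(1-2\alpha')\ge\tfrac12.$$
Let $j\le10$ be the least positive integer with $N^j\ge X^{1/2-\varepsilon_0}$, and write $N^j=X^m$. Then $\frac12-\varepsilon_0\le m\le1-2\varepsilon_0$, and $D^j$ has type $(m,\delta m)$.

Multiply $D^j$ by the polynomial of type $(\ell,\alpha\ell)$ constructed above, where
$$\ell=\frac{\max(0,\frac12-m+2\delta m)+\varepsilon}{1-2\alpha}.$$
The product satisfies the hypothesis of (2). Since $\varepsilon>0$ is arbitrary,
$$|\mathcal R|\le X^{g(m)+o(1)},\qquad g(m)=2\delta m+q\max(0,\tfrac12-m+2\delta m).$$
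The function $g$ is convex, so it is enough to check the endpoints:
$$g(\tfrac12-\varepsilon_0)\le\delta+q(\varepsilon_0+\delta)\le2\delta-\tfrac12(1-q)\eta,$$
$$g(1-2\varepsilon_0)=2\delta(1-2\varepsilon_0)\le2\delta-4\varepsilon_0\eta.$$
This proves (1). ∎

*Proof of Theorem 2.* Put $Y=X/T$, $U=2Y$ and $J=[\log Y-3,\log Y+3]$. Define
$$F(v)=\sum_{r\text{ prime}}\frac{\log r}{r}\,U\phi(U(v-\log r)).$$
For $v\in J$ only $O(1)$ terms are nonzero, so $F(v)\ll\log X$.

The corresponding sum with von Mangoldt weights equals
$$\frac1{2\pi i}\int_{(1)}-\frac{\zeta'}{\zeta}(1+s)\,\Phi(s/U)e^{sv}\,ds.$$
Move the contour to $\operatorname{Re}s=-2$. On $J$ the new integral is $O(Y^{-1}\log X)$, as is the contribution of zeros with $|\gamma|>X$, by the decay of $\Phi$. The proper prime powers contribute a nonnegative function that is $O(\log X)$ on $J$ and has integral $O(Y^{-1/2})$ there. Thus, for $v\in J$,
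$$F(v)=1-\sum_{|\gamma|\le X}e^{(\rho-1)v}\,\Phi\Bigl(\frac{\rho-1}U\Bigr)+R(v),\qquad\int_J|R|^2\ll X^{-1/3}.\tag{3}$$

Fix $\eta\in(0,\frac14)$ with $B\eta^{1/2}\le\frac12$. By (D), splitting $\beta$ into intervals of length $1/\log X$, the zeros with $\beta>1-\eta$ contribute to (3)
$$\ll(\log X)^{B+1}\max_{(\log X)^{-3/4}\le\delta\le\eta}X^{\delta/2}Y^{-\delta}=o(1).$$

Let $\chi=1_{[-3,2]}*\phi$, which is supported in $[-3,3]$ and equals $1$ on $[-2,2]$. Put
$$f(v)=\chi(v-\log Y)\sum_{|\gamma|\le X,\ \beta\le1-\eta}e^{(\rho-1)v}\,\Phi\Bigl(\frac{\rho-1}U\Bigr).$$
By (3) and the bound on $F$, we have $\|f\|_2\ll\log X$. Transforming term by term gives
$$|\hat f(\tau)|\ll\sum_{|\gamma|\le X,\ \beta\le1-\eta}Y^{\beta-1}\exp(-|\tau-\gamma|^{1/3}).$$
For $\tau\in\mathcal U$, the zeros outside $\mathcal Z$ have $|\tau-\gamma|>K$. Hence Cauchy–Schwarz, (D) and Lemma 6 give
$$\int_{\mathcal U}|\hat f|^2\ll\log X\sum_{\rho\in\mathcal Z}Y^{-2(1-\beta)}+X^{-1}\le X^{-\kappa+o(1)}+X^{-1}.$$

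For any function $H$, write $H_*(v)=|\mathcal P|^{-1}\sum_{t\in\mathcal P}H(v-\log t)$. The transform of $f_*$ is $A\hat f$. Since $|A|\le1$, Plancherel's theorem gives
$$\|f_*\|_2^2\ll T^{-2\alpha}\|f\|_2^2+\int_{\mathcal U}|\hat f|^2\ll T^{-2\alpha}(\log X)^2.$$

If $e^v\in[X/2,2X]$, then $|v-\log t-\log Y|\le2$ for all $t\in\mathcal P$. Therefore
$$F_*(v)=1+o(1)-f_*(v)+R_*(v).$$
By Chebyshev's inequality, $F_*(\log x)\ge\frac12$ for all $x\in[X/2,2X]$ outside a set of measure $O(XT^{-2\alpha}(\log X)^2)$.

For such $x$, the bound $F\ll\log X$ shows that $F(\log x-\log t)>0$ for $\gg T/(\log X)^2$ primes $t\in\mathcal P$. Each of these admits a prime $r$ with $x\ge tr\ge xe^{-1/U}\ge x-T$. Since $\alpha<\frac14$ was arbitrary, the theorem follows. ∎

## 5. Smooth numbers in a sparse union of intervals

**Proposition 7.** *Let $\theta=5/8$, or assume RH and let $\theta=1$. Fix $a>0$, and put $y=L^a$ and $\lambda=L^{-\theta/(2a)}$. Let $1\le h\le y$ and $1/y\le\Delta\le1$, and let $\mathcal E\subset\mathbb R$ have measure at most $\Delta X$. Then the number of $y$-smooth $n\in(X,2X]$ with $[n,n+h]\subset\mathcal E$ is at most*
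$$XL^{o(1)}\left(\lambda\Delta+\sqrt{\lambda\Delta/h}\right).$$

*Proof.* It suffices to prove the bound with $\theta$ replaced by any fixed smaller positive number. So let $\theta<5/8$, or $\theta<1$ under RH.

**A majorant.** Let $z=\exp((\log X)^{1/4})$. Discard those $n$ whose prime factors above $z$, counted with multiplicity, have product at most $y$. By (E) there are at most $y\Psi(2X,z)\le Xy\exp(-(\log X)^{3/4})$ of them, which is negligible.

By collecting prime factors one at a time, write each remaining $n$ as $d_0d_1d_2m$, where

- $y<d_0\le y^2$, and all prime factors of $d_0$ exceed $z$;
- $d_1\in(X^{\theta/5},yX^{\theta/5}]$ and $d_2\in(X^{4\theta/5},yX^{4\theta/5}]$ are $y$-smooth.

At the cost of a factor $(\log X)^{O(1)}$, we may restrict to dyadic ranges $D_j<d_j\le2D_j$, with $y\le D_0\le y^2$. Put $M=X/(D_0D_1D_2)=X^{1-\theta+o(1)}$, so that $m/M\in[\frac18,2]$. Fix a smooth $\omega\ge0$, compactly supported in $(0,\infty)$ and equal to $1$ on $[\frac18,2]$. Define
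$$Q_j(\tau)=\sum_{d_j}d_j^{-1-i\tau},\qquad Z(\tau)=\sum_{m\ge1}\omega(m/M)m^{-1-i\tau},$$
where $d_j$ runs over the integers just described and $m$ is unrestricted. Then $Q_0Q_1Q_2Z=\sum W(n)n^{-1-i\tau}$, where $W\ge0$, and $W(n)\ge1$ on the integers being counted. We have $Q_0\ll1$, and (E) gives $|Q_1Q_2|\le\lambda L^{o(1)}$.

Let $\tilde\omega$ be the Mellin transform of $\omega$. Then
$$Z(\tau)=\frac1{2\pi i}\int_{(1)}\zeta(1+i\tau+s)M^s\tilde\omega(s)\,ds.$$
Moving to $\operatorname{Re}s=-\frac12$ gives $Z=Z_0+Z_1$, where $Z_0$ is the residue and
$$Z_0(\tau)\ll(1+|\tau|)^{-2},\qquad|Z_1(\tau)|^2\ll\frac1M\int\frac{|\zeta(\frac12+i\tau+i\xi)|^2}{(1+|\xi|)^{10}}\,d\xi.\tag{4}$$

**Reduction to a mean value.** Put $U=3X/h$ and $\mathcal F=\{v:e^v\in\mathcal E\cap[X,3X]\}$, so that $\mathcal F$ has measure at most $\Delta$. Let
$$S(v)=\sum_n\frac{W(n)}n\,U\phi(U(v-\log n)),\qquad\hat S(\tau)=\hat\phi(\tau/U)\,(Q_0Q_1Q_2Z)(\tau).$$
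For each $n$ being counted, the corresponding term of $S$ is supported in $\mathcal F$. So the count is at most $2X\int_{\mathcal F}S$.

Apply Parseval's identity to this integral. Use $|\hat1_{\mathcal F}|\le\Delta$ on the part involving $Z_0$, and Cauchy–Schwarz on the part involving $Z_1$. The count is then
$$\ll X\left(\lambda\Delta L^{o(1)}+\sqrt{\Delta I}\right),\qquad I=\int\frac{|Q_0Q_1Q_2Z_1|^2}{(1+|\tau|/U)^4}\,d\tau.$$
It remains to show $I\le\lambda L^{o(1)}/h$. Fix $\varepsilon>0$.

**Frequencies with $|Q_0|\le D_0^{-1/2+\varepsilon}$.** Write $Q_1Q_2Z=\sum c_nn^{-1-i\tau}$ and $N=X/D_0$. The coefficients satisfy $c_n\ll d(n)^2$. By (E), they are supported on at most $N\lambda L^{o(1)}$ integers $n\asymp N$. For every fixed $q\ge1$, Hölder's inequality and the standard bound for moments of $d(n)$ give
$$\sum c_n^2\le N\lambda^{1-1/q}L^{o(1)}.$$
Hence $\sum c_n^2\le N\lambda L^{o(1)}$. By (A) on dyadic ranges of $\tau$, and since $D_0\ge h$,
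$$\int\frac{|Q_1Q_2Z|^2}{(1+|\tau|/U)^4}\,d\tau\ll\frac{U+N}N\lambda L^{o(1)}\ll\frac{D_0}h\lambda L^{o(1)}.$$
The same bound holds trivially with $Z_0$ in place of $Z$, and therefore with $Z_1$. So these frequencies contribute at most $y^{4\varepsilon}\lambda L^{o(1)}/h$ to $I$.

**Frequencies with $|Q_0|>D_0^{-1/2+\varepsilon}$.** Fix $\kappa>0$ with $4\theta/5+\kappa<\frac12$ in the unconditional case, or with $\theta+\kappa<1$ under RH. Put
$$k=\lceil\kappa\log X/\log D_0\rceil,\qquad M_1=D_1^{1/2}Q_1,\qquad M_2=(D_0^kD_2)^{1/2}Q_0^kQ_2.$$
The lengths of $M_1$ and $M_2$ are $X^{\theta/5+o(1)}$ and $X^{4\theta/5+\kappa+o(1)}$. An integer up to $X$ whose prime factors all exceed $z$ has at most $k^{\log X/\log z}=X^{o(1)}$ ordered factorizations into $k$ factors. So the $n$th coefficients of $M_1$ and $M_2$ have modulus at most $X^{o(1)}n^{-1/2}$.

For any polynomials with these lengths and coefficient bounds, and uniformly for $V\ge X$, we claim that
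$$\int_{-V}^V|\zeta(\tfrac12+i\tau)M_1M_2|^2\,d\tau\le V^{1+o(1)}.\tag{5}$$
Under RH this follows from the Lindelöf bound and (A), since $M_1M_2$ has length at most $X$. In the unconditional case, Cauchy–Schwarz bounds the integral by
$$\left(\int_{-V}^V|\zeta(\tfrac12+i\tau)|^4|M_1^2|^2\right)^{1/2}\left(\int_{-V}^V|M_2^2|^2\right)^{1/2}.$$
Here $M_1^2$ has length at most $X^{1/4}$, and $M_2^2$ has length at most $X$. Applying (C) to the dyadic pieces of $M_1^2$, and (A) to $M_2^2$, proves (5).

Twist the coefficients by $n^{i\xi}$ and sum (5) over dyadic $V$. For every real $\xi$ this gives
$$\int\frac{|\zeta(\frac12+i\tau+i\xi)M_1(\tau)M_2(\tau)|^2}{(1+|\tau|/X)^4}\,d\tau\le(1+|\xi|)^4X^{1+o(1)}.$$
On the present set of frequencies, $|D_0^{1/2}Q_0|^{2k}\ge X^{2\varepsilon\kappa}$, so
$$|Q_0Q_1Q_2|^2\ll X^{-2\varepsilon\kappa}(D_1D_2)^{-1}|M_1M_2|^2.$$
By (4), and since $U\le3X$, their contribution to $I$ is at most
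$$X^{-2\varepsilon\kappa}(D_1D_2M)^{-1}X^{1+o(1)}=X^{-2\varepsilon\kappa+o(1)}.$$
This is negligible, since $\lambda/h=X^{-o(1)}$. As $\varepsilon$ was arbitrary, $I\le\lambda L^{o(1)}/h$. ∎

## 6. Proof of Theorem 1

By dyadic summation it suffices to count exceptional $n\in(X,2X]$. For $h\ge1$ and a measurable set $\mathcal E$, consider the condition
$$[n-2h,n-h]\subset\mathcal E.\tag{6}$$
The number of integers satisfying (6) is at most the measure of $\mathcal E$. The number of smooth integers satisfying it is bounded by Proposition 7, applied to $\mathcal E+2h$.

**(a)** Fix $a>0$ and $0<b\le a/2$, and put $T=L^b/16$ and $h=L^{a-b}$. We claim that every exceptional $n$ with $P^+(n)>L^a$ satisfies (6) with $\mathcal E=\mathcal E_T$.

Suppose not. Since $n$ has $O(\log X)$ prime factors, Theorem 2 gives $n=tr+u$ with $t,r$ prime, $T<t\le2T$, $t\nmid n$ and $h\le u\le3h$. Then $4t\le u<r$ and $2tu\le12Th<P^+(n)$. Lemma 5, with $k=2$ and $p_1=P^+(n)$, shows that $n$ is not exceptional. This proves the claim.

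Put $a_0=\sqrt{7/8}$ and $c=1/(2a_0)=\sqrt{2/7}$. By (E), at most $XL^{-c+o(1)}$ integers $n$ have $P^+(n)\le L^{a_0}$. The claim with $(a,b)=(4,2)$ shows that at most $XL^{-1+o(1)}$ exceptional $n$ have $P^+(n)>L^4$.

Fix $\varepsilon>0$. Cover the remaining $n$ by $O(1/\varepsilon)$ ranges $L^a<P^+(n)\le L^{a+\varepsilon}$ with $a_0\le a\le4$. In each range, apply Proposition 7 with $y=L^{a+\varepsilon}$ and $\Delta=L^{-b/2+o(1)}$. The range contains at most $XL^{-\min(e_1,e_2)+O(\varepsilon)}$ exceptional integers, where
$$e_1=\frac5{16a}+\frac b2,\qquad e_2=\frac5{32a}+\frac a2-\frac b4.$$

If $a\le\sqrt5/2$, take $b=\frac{2a}3-\frac5{24a}$, which lies in $(0,a/2]$. Then
$$e_1=e_2=\frac a3+\frac5{24a}.$$
This is increasing for $a\ge a_0$ and equals $c$ at $a_0$.

If $a>\sqrt5/2$, take $b=a/2$. Then
$$e_2\ge e_1=\frac5{16a}+\frac a4\ge\frac{\sqrt5}4>c.$$
Letting $\varepsilon\to0$ proves (a).

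**(b)** By (E), at most $XL^{-1+o(1)}$ integers $n$ have $P^+(n)\le L^{1/2}$.

For fixed $a\in[\frac12,1]$, let $h=L^a/3$, and let $\mathcal E$ be the set in (F). It has measure at most $XL^{-a+o(1)}$. If $p=P^+(n)>L^a$ and (6) fails, there is a prime $r$ with $r+2<n<r+p$. Then a product of $n/p$ disjoint $p$-cycles and an $r$-cycle generate $A_n$ invariably, by [SW, Lemma 1.8(B)]. So every exceptional $n$ with $P^+(n)>L^a$ satisfies (6).

Taking $a=1$ shows that at most $XL^{-1+o(1)}$ exceptional $n$ have $P^+(n)>L$. By Proposition 7 with $\theta=1$, the number with $L^a<P^+(n)\le L^{a+\varepsilon}$ is at most
$$XL^{O(\varepsilon)}\left(L^{-a-1/(2a)}+L^{-a-1/(4a)}\right)\le XL^{-1+O(\varepsilon)},$$
because $a+1/(4a)\ge1$. Summing over $O(1/\varepsilon)$ ranges and letting $\varepsilon\to0$ proves (b). ∎

## 7. Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Again it suffices to consider $n\in(X,2X]$. Put
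$$Q=\Bigl(\frac{\log X}{\log\log X}\Bigr)^{1/k},\qquad S=\frac{\log X}Q,\qquad y_j=\exp(Q^j\log\log X)\quad(1\le j\le k-1).$$
Then $y_{k-1}=e^S$, and we must bound the number of exceptions by $Xe^{-(1/4-o(1))S}$. We verify the hypotheses of Lemma 5.

Take $p_1=P^+(n)$. By (E), $p_1>y_1$ for all but $Xe^{-(1-1/k+o(1))S}$ integers $n$.

For $2\le j\le k-1$, we want a prime $p_j\in(y_j,2y_j]$ modulo which $n$ has residue $u_j<y_{j-1}$. An integer with no such prime avoids $\lceil y_{j-1}\rceil$ classes modulo each prime in that range. Apply (H), keeping only the products of $l=\lfloor\log X/(2\log2y_j)\rfloor$ such primes. For an absolute constant $C$,
$$H\ge\binom{\pi(2y_j)-\pi(y_j)}{l}\Bigl(\frac{y_{j-1}}{2y_j}\Bigr)^l\ge\Bigl(\frac{y_{j-1}}{C\log X}\Bigr)^l=e^{(1/2+o(1))S}.$$
So $p_j$ exists for all but $Xe^{-(1/2+o(1))S}$ integers $n$.

Finally, put $h=y_{k-1}^{1/2}$ and $T=h/16$. At most $Xe^{-(1/4-o(1))S}$ integers satisfy (6) with $\mathcal E=\mathcal E_T$. For each remaining $n$, Theorem 2 gives $n=tr+u$ with $t,r$ prime, $T<t\le2T$, $h\le u\le3h$ and $t\nmid n(n-u_{k-1})$. We have $u_{k-1}<y_{k-2}\le h$, $4t\le u<r$ and $2tu<y_{k-1}<p_{k-1}$. So Lemma 5 applies. ∎

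*Proof of Theorem 4.* Let $y\ge5$. We claim that $n$ is exceptional whenever its prime divisors are exactly the primes up to $y$ and $n-1$ is composite. This extends the example $n=210$ of [DGHP].

Suppose that $x$ and $g$, of prime orders $p$ and $r$, generate $A_n$ invariably. Since $A_n$ is transitive on subsets of each size, $x$ and $g$ have no invariant sets of a common size $m$ with $0<m<n$. In particular one of them, say $x$, has no fixed point. Thus $p\mid n$, so $p\le y$, and $x$ has invariant sets of every size divisible by $p$.

Let $g$ have $t$ cycles of length $r$ and $u$ fixed points. Among any $p$ integers, some nonempty subcollection has sum divisible by $p$. Applying this to the orbit lengths of $g$ shows that $t+u\le p$.

Suppose a prime $\ell$ divides $t$. Then $\ell\le y$, so $\ell$ divides $n$ and hence $u$. Thus $g$ has an invariant set of size $n/\ell$, which forces $\ell=p$. But then $t=p$, $u=0$ and $n=pr$, contradicting $30\mid n$.

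So $t=1$ and $n=r+u$ with $u<p$. As $n$ and $n-1$ are composite, $u\ge2$. A prime factor of $u$ divides $n$, so it equals $r$. Hence $n\le2u<2p$, which is impossible because $p$ is a proper divisor of $n$. This proves the claim.

Now take $y=(\log X)/4.1$, and let $P$ be the product of the primes up to $y$. For large $X$ we have $P^4\le X$. The claim applies to $n=(Pm)^2$ for every $m\mid P$, since $n-1=(Pm-1)(Pm+1)$. Therefore $E(X)\ge2^{\pi(y)}$. The theorem follows from the prime number theorem and $(\log2)/4.1>1/6$. ∎

## References

[C] S. Casacuberta, On the divisibility of binomial coefficients, *Ars Math. Contemp.* 19 (2020).

[DGHP] S. Dolfi, R. M. Guralnick, M. Herzog and C. E. Praeger, A new solvability criterion for finite groups, *J. London Math. Soc.* 85 (2012).

[GSW] R. M. Guralnick, J. Shareshian and R. Woodroofe, On invariable generation of alternating groups by elements of prime and prime power order, arXiv:2201.12371.

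[HT] A. Hildebrand and G. Tenenbaum, Integers without large prime factors, *J. Théor. Nombres Bordeaux* 5 (1993).

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS, 2004.

[MR] K. Matomäki and M. Radziwiłł, Multiplicative functions in short intervals, *Ann. of Math.* 183 (2016).

[Mo] H. L. Montgomery, *Topics in Multiplicative Number Theory*, Lecture Notes in Math. 227, Springer, 1971.

[P] J. Pintz, A consequence of the classical Lindelöf Hypothesis for the density of zeros of general Dirichlet series, arXiv:2611.34587.

[Se] A. Selberg, On the normal density of primes in small intervals, and the difference between consecutive primes, *Arch. Math. Naturvid.* 47 (1943).

[SV] B. Saffari and R. C. Vaughan, On the fractional parts of $x/n$ and related sequences II, *Ann. Inst. Fourier* 27 (1977).

[SW] J. Shareshian and R. Woodroofe, Divisibility of binomial coefficients and generation of alternating groups, *Pacific J. Math.* 292 (2018), 223–238.

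[T1] J. Teräväinen, Almost primes in almost all short intervals, *Math. Proc. Cambridge Philos. Soc.* 161 (2016).

[T2] J. Teräväinen, Almost all alternating groups are invariably generated by two elements of prime order, *Int. Math. Res. Not.*, doi:10.1093/imrn/rnac354; arXiv:2203.05427.

[Wa] N. Watt, Kloosterman sums and a mean value for Dirichlet polynomials, *J. Number Theory* 53 (1995).

[Wi] H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
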